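\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theo]{Example}
\newtheorem{remark}[theo]{Remark}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\si}{\sigma}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\epsilon}
\newcommand{\LA}{\langle}
\newcommand{\RA}{\rangle}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\un}[1]{\underline{#1}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\St}{\mathrm{St}}

\begin{document}

\title{Pseudocharacters of reductive groups and torsion primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the invariants of several elements of a split reductive group $G$ with respect to simultaneous conjugation. These invariants, together with substitutions of words for variables, define Lafforgue's $G$-pseudocharacters. In 1992 Donkin showed that for $GL(n)$ finitely many invariants generate all the others under substitutions, in every characteristic. In 2020 Weidner proved the same for all $G$ in characteristic zero. We show that this fails in characteristic $p$ whenever $p$ is a torsion prime for $G$, for example for $PGL(p)$, and for $SO(n)$, $n\geq3$, with $p=2$. Consequently, finite generation holds over $\ZZ$ if and only if the derived group of $G$ is a product of special linear and symplectic groups.

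We also use elimination of a variable from invariants of an arbitrary reductive group. This gives finite generation for $G_2$ in every odd characteristic, and for the other simply connected exceptional groups beyond explicit bounds. At a torsion prime it shows that every faithful tilting module has indecomposable multilinear invariants of arbitrarily large degree, and that $G$ is not a good filtration subgroup of any $GL(V)$.
\end{abstract}

\maketitle

%=====================================================================
\section{Introduction}\label{section1}

Throughout, $p$ is a prime, $\FF$ is an algebraic closure of $\FF_p$, and $\ZZ_p$ is the ring of $p$-adic integers. We fix a split connected reductive group scheme $G$ over $\ZZ$ and keep the letter $G$ for its base changes. Rings of coefficients are commutative. A $G$-module $V$ is called \emph{faithful} if $G\to GL(V)$ is a closed embedding.

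\subsection{Notations}

Let $k$ be a ring. We use the following notions.
\begin{enumerate}
\item[$\bullet$] $R_m(k)=k[G^m]^G$ is the algebra of invariants of $g_1,\ldots,g_m\in G$ under simultaneous conjugation, and $R(k)$ is the system of all $R_m(k)$, $m\geq1$.

\item[$\bullet$] If $f\in R_N(k)$ and $w_1,\ldots,w_N$ are group words in $g_1,\ldots,g_m$, then $f(w_1,\ldots,w_N)$ lies in $R_m(k)$. We call it a \emph{function of $N$ words}. The lengths of the words are not restricted.

\item[$\bullet$] $R_m^{(N)}(k)$ is the $k$-subalgebra of $R_m(k)$ generated by all functions of $N$ words.

\item[$\bullet$] The system $R(k)$ is \emph{finitely generated} if there is an $N$ such that $R_m^{(N)}(k)=R_m(k)$ for all $m$.

\item[$\bullet$] A \emph{$G$-pseudocharacter} of a group $\Gamma$ over $k$ is a sequence of ring homomorphisms $\Theta_m:R_m(\ZZ)\to{\rm Map}(\Gamma^m,k)$ that commute with substitutions of words.
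\end{enumerate}
If $k$ is $\ZZ$ or a field, then $R_N(k)$ is a finitely generated algebra~\cite{Seshadri}. So finite generation of $R(k)$ means that a finite list of invariants produces all invariants by substitutions and algebra operations.

Pseudocharacters were introduced by V.~Lafforgue~\cite{Lafforgue} in his construction of Langlands parameters. Their integral theory is developed in~\cite{BHKT} and~\cite{Quast}. By definition a pseudocharacter consists of infinitely many functions. If $R(\ZZ)$ is finitely generated, then finitely many of them determine the rest.

For $G=GL(n)$, Donkin~\cite{Donkin_1992} proved that $R_m(\ZZ)$ is generated by the coefficients $\si_t(w)$ of the characteristic polynomials of words. Zubkov~\cite{Zubkov_1999} obtained the same description over infinite fields for symplectic groups, and for orthogonal groups in characteristic different from two. Moakher and Quast~\cite{MQ} extended the symplectic case to all rings. For an arbitrary reductive group, Weidner~\cite{Weidner} proved that $R(k)$ is finitely generated, and even finitely presented, when $k$ is a field of characteristic zero. To our knowledge, it has remained open whether $R(\FF)$ and $R(\ZZ)$ are finitely generated for every $G$, and no counterexample was known.

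We answer this question in the negative. We prove that
\begin{enumerate}
\item[$\bullet$] $R(\FF)$ is not finitely generated if $p$ is a torsion prime for $G$ (see Theorem~\ref{theo_torsion});

\item[$\bullet$] $R(\FF)$ is finitely generated for $G_2$ if $p\neq2$, for the other simply connected exceptional groups if $p$ exceeds an explicit bound, and for every $G$ if $p$ is large (see Theorem~\ref{theo_positive});

\item[$\bullet$] $R(\ZZ)$ is finitely generated if and only if $G$ has no torsion primes (see Corollary~\ref{cor_Z}).
\end{enumerate}

\subsection{Results obtained by elimination}

Lopatin~\cite{Lopatin} showed that the identities of $n\times n$ matrices with forms are finitely based in every characteristic. His main step removes one variable from a partial linearization of $\si_t$, at the cost of multiplying the remaining variables by powers of it. In Section~\ref{section3} we use an operation, defined for any $G$, that resembles the multilinear case of this step. A variable can be eliminated whenever the tensor that defines the invariant is a product (Lemma~\ref{lemma_elim}). The operation is also familiar from spin networks, as gauge fixing along an edge.

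Elimination turns a degree bound for invariants of vectors into a bound for the number of words, and we use it in both directions. In one direction it gives Theorem~\ref{theo_positive}. The degree bounds needed there come from Zubkov and Shestakov~\cite{ZS} and from a filtration argument in the spirit of Grosshans~\cite{Grosshans}. For large $p$, closely related bounds are due to Derksen and Makam~\cite{DM}.

In the other direction, elimination shows that at a torsion prime no faithful tilting module has such a degree bound. For the standard module of the orthogonal group in characteristic two this was proved by Domokos and Frenkel~\cite{DF}.

\subsection{Results for torsion primes}

The proof of Theorem~\ref{theo_torsion} compares two $p$-adic estimates for one linear functional. The functional is supported on a finite commutative subgroup scheme of $G$, built from the clock and shift matrices that occur in~\cite{BFM}. In Section~\ref{section4} we show that its values on $R^{(N)}_m(\ZZ_p)$ are divisible by a power of $p$ that grows with the number of variables. In Section~\ref{section5} we construct invariants on which the valuation stays bounded. They are traces of long products on a Steinberg module. The use of Steinberg modules to remove obstructions goes back to~\cite{Haboush} and~\cite{CPSK}. Divisibility by powers of two is also the basis of~\cite{DF}.

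%=====================================================================
\section{Finite generation}\label{section2}

Let $T\subset G$ be a split maximal torus with character lattice $X^*$, cocharacter lattice $X_*$ and root system $\Phi$. A subsystem $\Sigma\subset\Phi$ is \emph{closed} if $\Sigma=\Phi\cap\ZZ\Sigma$. The prime $p$ is a \emph{torsion prime} for $G$ if $X_*/\ZZ\Sigma^{\vee}$ has $p$-torsion for some closed $\Sigma$. By Steinberg~\cite{Steinberg}, the torsion primes are the prime divisors of the order of the fundamental group of the derived group $G'$, together with
\begin{enumerate}
\item[$\bullet$] $2$, if $\Phi$ has a component $B_n$ ($n\geq3$), $D_n$ ($n\geq4$) or $G_2$;
\item[$\bullet$] $2$ and $3$, if $\Phi$ has a component $F_4$, $E_6$ or $E_7$;
\item[$\bullet$] $2$, $3$ and $5$, if $\Phi$ has a component $E_8$.
\end{enumerate}

We write $\nabla(\la)$, $\Delta(\la)$ and $T(\la)$ for the induced, Weyl and indecomposable tilting modules of highest weight $\la$. The following facts can be found in~\cite[II.4, II.B, II.E]{Jantzen}.
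\begin{enumerate}
\item[(G1)] A module with a good filtration has no higher cohomology. Modules with a good filtration are closed under tensor products, direct summands and cokernels of embeddings. Over $\FF$ and over $\ZZ_p$ we have ${\rm Ext}^1_G(\Delta(\la),\nabla(\mu))=0$.

\item[(G2)] The $G\times G$-module $\FF[G]$ has a filtration with quotients $\nabla(\la)\otimes\Delta(\la)^*$, one for each dominant $\la$, in an order compatible with dominance. The conjugation module $\ZZ[G^m]$ has a good filtration. Hence $R_m(k)=k\otimes R_m(\ZZ)$ for every $k$.

\item[(G3)] Tilting modules over $\FF$ are closed under duals, tensor products and direct summands. The kernel of the surjection $T(\la)\to\nabla(\la)$ has a good filtration. A tilting module descends to $\FF_p$ and lifts to $\ZZ_p$, and its invariants lift as well.
\end{enumerate}

A \emph{multilinear invariant} of a module $V$ is a $G$-invariant multilinear function of some vectors from $V$ and some covectors from $V^*$. Its \emph{degree} is the number of arguments. It is a \emph{product} if it equals $\phi'\phi''$ for multilinear invariants $\phi'$, $\phi''$ that depend on complementary non-empty sets of arguments. It is \emph{decomposable} if it is a sum of products.

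The next theorem is our main result. It is proved in Section~\ref{section5}.

\begin{theo}\label{theo_torsion}
Let $p$ be a torsion prime for $G$.
\begin{enumerate}
\item[1.] The system $R(\FF)$ is not finitely generated.

\item[2.] For every $N$ there are a finite abelian group $\Gamma$ and two different $G$-pseudocharacters of $\Gamma$ over $\FF[\varepsilon]/(\varepsilon^2)$ that coincide on every subgroup generated by $N$ elements.

\item[3.] Every faithful tilting $G$-module over $\FF$ has indecomposable multilinear invariants of arbitrarily large degree.

\item[4.] For every finite dimensional faithful $G$-module $V$ over $\FF$, some exterior power $\Lambda^iV$ has no good filtration. In particular, $G$ is not a good filtration subgroup of $GL(V)$.
\end{enumerate}
\end{theo}

In contrast with part~2, Donkin's theorem implies that a $GL(n)$-pseudocharacter is determined by its restrictions to cyclic subgroups.

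\begin{example}
Let $G=PGL(p)$. A commutator of elements of $G$ has a canonical lift to $SL(p)$, so
$$f=\tr([g_1,g_2][g_3,g_4]\cdots[g_{2b-1},g_{2b}])$$
belongs to $R_{2b}(\ZZ)$. For $GL(p)$ this is a function of one word. For $PGL(p)$ it does not lie in $R^{(N)}_{2b}(\ZZ)$ for any $N<b$ (see Example~\ref{ex_PGL}).
\end{example}

The following theorem is proved in Section~\ref{section3}.

\begin{theo}\label{theo_positive}
The system $R(\FF)$ is finitely generated in each of the following cases:
\begin{enumerate}
\item[(a)] $G=G_2$ and $p\neq2$; here we can take $N=2$;

\item[(b)] $G$ is simply connected of type $F_4$, $E_6$, $E_7$, $E_8$, and $p\geq17$, $17$, $29$, $127$, respectively;

\item[(c)] $G$ is arbitrary and $p$ exceeds a bound that depends only on $G$.
\end{enumerate}
\end{theo}

Thus for $G_2$ finite generation holds if and only if $p\neq2$. Over the integers the answer is complete for all $G$.

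\begin{cor}\label{cor_Z}
The following conditions are equivalent:
\begin{enumerate}
\item[(a)] $R(\ZZ)$ is finitely generated;
\item[(b)] $R(\FF)$ is finitely generated for every $p$;
\item[(c)] $G'$ is a product of groups $SL(n)$ and $Sp(2n)$;
\item[(d)] $R_m(\ZZ)=R^{(1)}_m(\ZZ)$ for all $m$.
\end{enumerate}
\end{cor}

\begin{remark}
We do not prove that $R(\FF)$ is finitely generated whenever $p$ is not a torsion prime. For example, the cases of $F_4$ with $p=5$ and of $E_8$ with $p=7$ remain open.
\end{remark}

%=====================================================================
\section{Elimination of a variable}\label{section3}

Let $V$ be a $G$-module that is free of finite rank over a ring $k$, with dual bases $(v_i)$ and $(v_i^*)$. Let $\phi(y_1,\ldots,y_r;\xi_1,\ldots,\xi_r)$ be a multilinear invariant of $r$ vectors and $r$ covectors. We put
\begin{equation}\label{eq_fphi}
f_{\phi}(g_1,\ldots,g_r)=\sum_{i_1,\ldots,i_r}\phi(g_1v_{i_1},\ldots,g_rv_{i_r};v_{i_1}^*,\ldots,v_{i_r}^*)\in R_r(k).
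\end{equation}
Since $\End(V)=V\otimes V^*$, the functions $f_\phi$ are exactly the restrictions to $G^r$ of the invariant multilinear forms on $\End(V)^r$.

\begin{lemma}\label{lemma_elim}
Assume that $\phi=\phi'\phi''$ is a product. Then one of the following holds:
\begin{enumerate}
\item[1)] $f_\phi=f_{\phi'}f_{\phi''}$, where the factors depend on disjoint non-empty sets of variables;

\item[2)] after renumbering the variables, $f_\phi(g_1,\ldots,g_r)=f_\psi(w_2,\ldots,w_r)$ for a multilinear invariant $\psi$ and words $w_j=g_1^{-a_j}g_jg_1^{b_j}$ with $a_j,b_j\in\{0,1\}$.
\end{enumerate}
Consequently, if all multilinear invariants of $V$ of degree greater than $2N$ are decomposable, then $f_\phi(w_1,\ldots,w_r)\in R^{(N)}_m(k)$ for all $\phi$ and all words $w_j$ in $g_1,\ldots,g_m$.
\end{lemma}
\begin{proof}
If $y_j$ and $\xi_j$ are arguments of the same factor for every $j$, then 1) holds. Otherwise we may assume that $y_1$ is an argument of $\phi'$ and $\xi_1$ is an argument of $\phi''$.

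In~(\ref{eq_fphi}) apply $g_1^{-1}$ to all arguments of $\phi'$. This does not change the value. The $j$-th pair of arguments carries the tensor $\sum_ig_jv_i\otimes v_i^*$, that is, the endomorphism $g_j$. Acting by $g_1^{-1}$ on the vector replaces it by $g_1^{-1}g_j$, and acting on the covector replaces it by $g_jg_1$. Hence $g_1$ is replaced by $1$, and $g_j$ by a word $w_j$ of the stated form for $j>1$. We obtain 2), where $\psi$ is the contraction of $\phi$ in $y_1$ and $\xi_1$.

The last claim follows by induction on $r$, since it is trivial for $r\leq N$.
\end{proof}

\begin{example}
For $G=GL(n)$ and $\phi=\det(\xi_j(y_i))$, the function $f_\phi$ is the complete linearization $\si_{1^r}$ of $\si_r$. Expanding the determinant along the first row and applying Lemma~\ref{lemma_elim}, we get
$$\si_{1^r}(g_1,\ldots,g_r)=\tr(g_1)\,\si_{1^{r-1}}(g_2,\ldots,g_r)-\sum_{j=2}^r\si_{1^{r-1}}(g_2,\ldots,g_jg_1,\ldots,g_r).$$
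This is the multilinear case of the elimination formula of~\cite[Section~3]{Lopatin}.
\end{example}

In the rest of this section $k=\FF$. The next lemma is a standard consequence of (G1)--(G3).

\begin{lemma}\label{lemma_span}
Assume that every $T(\la)$ is a direct summand of a tensor power of $V$. Then $R_m(\FF)$ is spanned by the functions $f_\phi(g_{i_1},\ldots,g_{i_r})$.
\end{lemma}
\begin{proof}
By (G2), $\FF[G^m]$ has a filtration with quotients $Q=\bigotimes_{j=1}^m\nabla(\la_j)\otimes\Delta(\la_j)^*$. Matrix coefficients map $\widetilde{Q}=\bigotimes_jT(\la_j)\otimes T(\la_j)^*$ into the corresponding term of the filtration. Up to a non-zero scalar, the induced map $\widetilde{Q}\to Q$ is the tensor product of the canonical surjections. Its kernel has a good filtration for the diagonal action of $G$, so $\widetilde{Q}^G\to Q^G$ is onto. By induction along the filtration, the images of the spaces $\widetilde{Q}^G$ span $R_m(\FF)$. These images consist of functions of the required form, since each $T(\la_j)$ is a summand of some $V^{\otimes r_j}$.
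\end{proof}

\begin{lemma}\label{lemma_degree}
If all exterior powers $\Lambda^iV$ have a good filtration, then all multilinear invariants of $V$ of sufficiently large degree are decomposable.
\end{lemma}
\begin{proof}
For a partition $\la$ and a vector space $U$, let $S_\la U$ be the corresponding induced module for $GL(U)$. As a $GL(V)$-module, $S_\la V$ has a finite left resolution by summands of direct sums of tensor products of exterior powers of $V$ (see~\cite{Donkin_1993}). By (G1), $S_\la V$ has a good filtration as a $G$-module. The same holds for $S_\mu V^*$, because $\Lambda^iV^*\simeq\Lambda^{\dim V-i}V\otimes\det^{-1}$.

Let $E$ be a finite dimensional space with trivial action of $G$. By~\cite{DEP}, the algebra $\mathcal{P}={\rm Sym}(V\otimes E)\otimes{\rm Sym}(V^*\otimes E)$ has a multiplicative filtration with associated graded algebra
$$\bigoplus_{\la,\mu}S_\la V\otimes S_\mu V^*\otimes S_\la E\otimes S_\mu E.$$
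The multiplication in each factor is given by the surjections $S_\la U\otimes S_{\la'}U\to S_{\la+\la'}U$. By (G1), the associated graded algebra of $\mathcal{P}^G$ is
$$\bigoplus_{\la,\mu}(S_\la V\otimes S_\mu V^*)^G\otimes S_\la E\otimes S_\mu E.$$
The algebra $\bigoplus_{\la,\mu}(S_\la V\otimes S_\mu V^*)^G$ is the algebra of invariants of a finitely generated algebra. So it is generated in degrees at most some $c$, and $c$ does not depend on $E$. Since the products in the factors $S_\la E$ and $S_\mu E$ are surjective, $\mathcal{P}^G$ is also generated in degrees at most $c$. It remains to take multilinear components, with $\dim E$ large.
\end{proof}

We combine the three lemmas to prove Theorem~\ref{theo_positive}.

\begin{proof}
By Lemmas~\ref{lemma_elim} and~\ref{lemma_span}, it suffices to find a module $V$ such that
\begin{enumerate}
\item[(i)] every $T(\la)$ is a summand of a tensor power of $V$;
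\item[(ii)] all multilinear invariants of $V$ of degree greater than some $2N$ are decomposable.
\end{enumerate}
Since $T(\la+\mu)$ is a summand of $T(\la)\otimes T(\mu)$, it is enough to check (i) on generators of the monoid of dominant weights.

Condition (ii) holds if $V$ is tilting and $\dim V<2p$. Indeed, for $i\leq\frac12\dim V$ the module $\Lambda^iV$ is then a summand of $V^{\otimes i}$, hence tilting. The other exterior powers are dual to these, up to a character. So Lemma~\ref{lemma_degree} applies.

(a) The $7$-dimensional Weyl module $V$ is simple, so $V=T(\varpi_1)\simeq V^*$. The summand $\Lambda^2V$ of $V^{\otimes2}$ is tilting with highest weight $\varpi_2$, which gives (i). By~\cite{ZS}, for $p\neq2$ the $G_2$-invariants of any number of octonions are generated in degrees at most $4$. The octonions are $\FF\oplus V$, so (ii) holds with $N=2$.

(b) Let $V$ be a Weyl module of dimension $26$, $27$, $56$, $248$, respectively. In characteristic zero, every fundamental module occurs in $V^{\otimes a}$ for some $a\leq3$, $4$, $4$, $5$, respectively. Let $\al_0^{\vee}$ be the highest coroot. Every dominant weight $\mu$ of these tensor powers satisfies $\LA\mu+\rho,\al_0^{\vee}\RA\leq17$, $15$, $21$, $39$, respectively, and these numbers do not exceed $p$. Hence these tensor powers are sums of simple Weyl modules, with the same multiplicities as in characteristic zero~\cite[II.5.6]{Jantzen}. This gives (i). Also $V$ is tilting and $\dim V<2p$, which gives (ii).

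(c) Let $\la_1,\ldots,\la_l$ generate the monoid of dominant weights, and put $V=\bigoplus_i\nabla(\la_i)$. For large $p$ we have $\nabla(\la_i)=T(\la_i)$ for all $i$ and $\dim V<2p$.
\end{proof}

%=====================================================================
\section{Congruences at a torsion prime}\label{section4}

From now on $p$ is a torsion prime for $G$. A closed subsystem $\Sigma$ of type $A_{p-1}\times\cdots\times A_{p-1}$ with $q$ factors defines a homomorphism $\iota:SL(p)^q\to G$ over $\ZZ$. The following lemma is essentially contained in~\cite{BFM}; we include a proof.

\begin{lemma}\label{lemma_typeA}
There are such a subsystem $\Sigma$, with $q\geq1$, and integers $a_1,\ldots,a_q$ prime to $p$ such that $\iota$ is trivial on the central elements $c(t)=(t^{a_1},\ldots,t^{a_q})$, $t\in\mu_p$.
\end{lemma}
\begin{proof}
Choose a closed $\Sigma$ of least rank such that $X_*/\ZZ\Sigma^{\vee}$ has $p$-torsion. Let $\la\in X_*\setminus\ZZ\Sigma^{\vee}$ satisfy $p\la=\sum c_\al\al^{\vee}$, where $\al$ runs over a base of $\Sigma$ and $c_\al\in\ZZ$. If $p$ divides some $c_\al$, we can subtract $(c_\al/p)\al^{\vee}$ from $\la$ and remove $\al$ from the base. This contradicts minimality. Hence the homomorphism
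$$\varpi\mapsto\LA\varpi,p\la\RA\bmod p$$
on the weight lattice of $\Sigma$ is non-zero on every fundamental weight. It vanishes on $\ZZ\Sigma$.

In an irreducible root system that is not of type $A$, some fundamental weight is a root. So all components of $\Sigma$ have type $A$. In a component $A_{n-1}$, the weights $n\varpi_1$ and $\varpi_j-j\varpi_1$ lie in the root lattice. Thus $p$ divides $n$ but divides no $j$ with $0<j<n$, and $n=p$.

Consider $p\la$ as a cocharacter of $SL(p)^q$. On $\mu_p$ it is central and equal to $c(t)$, where $a_i$ is the value of $p\la$ on the first fundamental weight of the $i$-th component. Its image in $G$ is $\la(t^p)=1$.
\end{proof}

We now fix the following data.
\begin{enumerate}
\item[$\bullet$] Choose $n>0$ with $\Phi\cap(\ZZ\Sigma+nX^*)=\Sigma$. This is possible since $X^*/\ZZ\Sigma$ is residually finite. Let $Z\subset T$ be the finite subgroup scheme with character group $X^*/(\ZZ\Sigma+nX^*)$. It commutes with the image of $\iota$.

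\item[$\bullet$] For $s\in\mu_{2p}$ put $d_0(s)=\diag(s^{p-1},s^{p-3},\ldots,s^{1-p})$ and $d(s)=(d_0(s^{a_1}),\ldots,d_0(s^{a_q}))$.

\item[$\bullet$] Let $P_0\in SL(p,\ZZ)$ be the matrix of the cyclic shift, with one entry changed to $-1$ if $p=2$. Put $P=(P_0,\ldots,P_0)$ and $\eta=\iota(P)$.

\item[$\bullet$] Let $A=Z\times\mu_{2p}$, with character group $\widehat{A}$. It maps to $T$ by $(z,s)\mapsto z\,\iota(d(s))$.
\end{enumerate}
We have $P_0d_0(s)P_0^{-1}=s^{\pm2}d_0(s)$, so the commutator of $P$ and $d(s)$ is $c(s^{\pm2})$. Also $P^p=1$ for odd $p$, and $P^2=c(-1)$ for $p=2$. Hence $\eta$ commutes with the image of $A$, and $\eta^p=1$. We obtain a homomorphism from the finite commutative group scheme $C=A\times\ZZ/p\ZZ$ to $G$:
$$(z,s,\ep)\mapsto z\,\iota(d(s))\,\eta^{\ep}.$$
Two more properties will be needed in Section~\ref{section5}.
\begin{enumerate}
\item[(C1)] No root of $G$ is trivial on $A$. Indeed, a root that is trivial on $Z$ lies in $\Sigma$, and its value on $d(s)$ is $s^{2a_ih}$ with $0<|h|<p$.

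\item[(C2)] The element $\eta$ normalizes $T$, and its image in the Weyl group has order $p$.
\end{enumerate}

We view a function on $C^N$ as a family of elements of $\ZZ[A^N]$ indexed by $\un{\ep}\in(\ZZ/p\ZZ)^N$.

\begin{lemma}\label{lemma_congr}
For $f\in R_N(\ZZ)$, the pullback of $f$ to $C^N$ is independent of $\un{\ep}$ modulo $p$.
\end{lemma}
\begin{proof}
Consider $h=f(z_1\iota(x_1),\ldots,z_N\iota(x_N))$, where $z_j\in Z$ and $x_j\in SL(p)^q$. It is invariant under simultaneous conjugation of the $x_j$ and under the substitutions $x_j\mapsto c(t_j)x_j$, $t_j\in\mu_p$. By Donkin's theorem~\cite{Donkin_1992}, the integral invariants of several elements of $SL(p)$ are generated by $\si_r(w)$, where $0<r<p$ and $w$ is a word. So $h$ is a $\ZZ[Z^N]$-linear combination of monomials
$$M=\prod_l\si_{r_l}\big(w_l^{(i_l)}\big),\qquad0<r_l<p,$$
where $w^{(i)}$ denotes the word $w$ evaluated in the $i$-th factor of $SL(p)^q$.

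Let $\un{n}_l\in\ZZ^N$ be the vector of exponent sums of $w_l$. The monomial $M$ has weight $\sum_lr_la_{i_l}\un{n}_l\in\FF_p^N$ with respect to $\mu_p^N$. Since $h$ has weight zero, we may keep only the monomials of weight zero. If such a monomial is not $1$, then its vectors $\un{n}_l$ are linearly dependent modulo $p$. It suffices to show that, for $x_j=d(s_j)P^{\ep_j}$, such a monomial is divisible by $p$ in $\ZZ[\mu_{2p}^N]$.

Write $s^{\un{n}}=s_1^{n_1}\cdots s_N^{n_N}$. Up to a scalar factor,
$$w_l^{(i_l)}=d_0(s^{a_{i_l}\un{n}_l})\,P_0^{\,\un{\ep}\cdot\un{n}_l}.$$
If $p$ does not divide $\un{\ep}\cdot\un{n}_l$, this is a monomial matrix of a $p$-cycle, and $\si_{r_l}$ vanishes on it. Otherwise it is a scalar multiple of $\diag(1,\tau_l,\ldots,\tau_l^{p-1})$, where $\tau_l=s^{-2a_{i_l}\un{n}_l}$ and $\tau_l^p=1$. The subsets of $\ZZ/p\ZZ$ of size $r_l$ form free orbits under translation. Summing over these orbits, we see that $\si_{r_l}(w_l^{(i_l)})$ is divisible by
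$$\nu_l=1+\tau_l+\cdots+\tau_l^{p-1}.$$
By linear dependence, some $\tau_l$ lies in the group generated by the other $\tau_{l'}$. Then multiplication by $\tau_l$ fixes $\prod_{l'\neq l}\nu_{l'}$, so $\prod_{l'}\nu_{l'}=p\prod_{l'\neq l}\nu_{l'}$.
\end{proof}

Let $\theta=(\theta_1,\ldots,\theta_m)$, where each $\theta_j$ is either a character of $A$ or the symbol $*$. We define a linear functional $L_\theta:R_m(\ZZ_p)\to\ZZ_p$ one variable at a time:
\begin{enumerate}
\item[$\bullet$] if $\theta_j\in\widehat{A}$, restrict $g_j$ to $A$ and take the coefficient of $\theta_j$;
\item[$\bullet$] if $\theta_j=*$, put $g_j=\eta^{\ep}$ and sum over $\ep\in\ZZ/p\ZZ$.
\end{enumerate}
The value $L_\theta(f)$ depends only on the pullback of $f$ to $C^m$.

\begin{lemma}\label{lemma_divisible}
If $\theta$ contains $b$ symbols $*$, then $L_\theta(R_m^{(N)}(\ZZ_p))\subset p^{\lceil b/N\rceil}\ZZ_p$.
\end{lemma}
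\begin{proof}
Since $C$ is commutative, $N$ words define a homomorphism $C^m\to C^N$, given by their exponent sums. By (G2) and Lemma~\ref{lemma_congr}, a function of $N$ words pulls back to $h+ph'$, where $h$ does not depend on $\un{\ep}$, and $h'$ depends on $\un{\ep}$ only through $N$ linear forms.

Expand a product of such functions. A term with $r$ factors $ph'$ is divisible by $p^r$, and it depends on $\un{\ep}$ only through $rN$ linear forms. Its sum over $(\ZZ/p\ZZ)^b$ is therefore divisible by $p^{r+\max(0,\,b-rN)}$. Finally, $r+\max(0,b-rN)\geq b/N$ for every $r\geq0$.
\end{proof}

\begin{example}\label{ex_PGL}
For $G=PGL(p)$ we have $q=1$ and $Z=1$. Take $g_{2j-1}=\iota(d(s_j))$ and $g_{2j}=\eta^{\ep_j}$. The lift of $[g_{2j-1},g_{2j}]$ is the scalar $t_j^{\ep_j}$, where $t_j=s_j^{\pm2a_1}$. So the function $f=\tr([g_1,g_2]\cdots[g_{2b-1},g_{2b}])$ takes the value $p\prod_jt_j^{\ep_j}$. For $\theta=(1,*,\ldots,1,*)$ we get $L_\theta(f)=p$. By Lemma~\ref{lemma_divisible}, $f\notin R_{2b}^{(N)}(\ZZ)$ for $N<b$.
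\end{example}

%=====================================================================
\section{Proof of Theorem~\ref{theo_torsion}}\label{section5}

For a general $G$, and in particular for a simply connected one, we need a substitute for the function in Example~\ref{ex_PGL}. Let $V$ be a $G$-module that is free of finite rank over $\ZZ_p$ and such that $\ov{V}=\FF\otimes V$ is faithful. Put $D=\End(V)$. For $\chi\in\widehat{A}$ let $u_\chi\in D$ be the projection onto the $\chi$-weight space of $A$, and let
$$u_*=1+\eta+\cdots+\eta^{p-1}\in D.$$
If $f$ is the restriction to $G^m$ of an invariant multilinear form on $D^m$, then
\begin{equation}\label{eq_L}
L_\theta(f)=f(u_{\theta_1},\ldots,u_{\theta_m}).
\end{equation}
Let $I=\widehat{A}\sqcup\{*\}$, and let $\ov{u}\in\End(\ov{V})^I$ be the reduction of the tuple $(u_i)_{i\in I}$.

\begin{lemma}\label{lemma_semistable}
There is a multihomogeneous $G$-invariant polynomial $H$ on $\End(\ov{V})^I$, defined over $\FF_p$, that has positive degree in the component $*$ and satisfies $H(\ov{u})\neq0$.
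\end{lemma}
\begin{proof}
We work over $\FF$. Let $Y$ be the subspace of tuples whose component $*$ is zero. Invariants separate disjoint closed invariant subsets~\cite{Haboush}, and they are spanned by multihomogeneous invariants defined over $\FF_p$. So it suffices to show that the closure of the orbit of $\ov{u}$ does not meet $Y$.

Assume that it does. By~\cite[Theorem~1.4]{Kempf}, there is a cocharacter $\ga$ of $G$ such that $\lim_{t\to0}\ga(t)\ov{u}$ exists and lies in $Y$. Let $V_{\geq i}$ be the filtration of $\ov{V}$ by the weights of $\ga$. Then
$$\ov{u}_\chi V_{\geq i}\subset V_{\geq i}\quad\text{for all }\chi\in\widehat{A},\qquad\ov{u}_*V_{\geq i}\subset V_{\geq i+1}.$$
As $\ov{V}$ is faithful, the scheme-theoretic stabilizer of this filtration is the parabolic subgroup $P_\ga$ attached to $\ga$. The first inclusion shows that $A$ fixes the base point of $G/P_\ga$.

Consider the connected component of the fixed point scheme $(G/P_\ga)^A$ that contains the base point. It is projective and $T$-stable, so it contains a $T$-fixed point $x$. The weights of $T$ on the tangent space of $G/P_\ga$ at $x$ are roots. By (C1), the tangent space of $(G/P_\ga)^A$ at $x$ is zero. Hence the component is the single point $x$. Therefore $T\subset P_\ga$, and the filtration is $T$-stable.

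The weights of $\ov{V}$ generate $X^*$. By (C2), one of them, say $\mu$, has an orbit of length $p$ under $\eta$. The projection $e_\mu$ onto the $\mu$-weight space of $T$ then satisfies $e_\mu\ov{u}_*e_\mu=e_\mu$. But $e_\mu$ preserves the filtration and $\ov{u}_*$ strictly raises it. So the non-zero idempotent $e_\mu$ is nilpotent, a contradiction.
\end{proof}

Let $\widetilde{G}$ be the simply connected cover of $G'$. Denote by $\St_r$ the module $\nabla((p^r-1)\rho)$ for $\widetilde{G}$ over $\ZZ_p$. Its reduction is the simple Steinberg module, so $\St_r\simeq\Delta((p^r-1)\rho)$, and its rank is a power of $p$.

\begin{lemma}\label{lemma_St}
Let $M$ be a $\widetilde{G}$-module that is free of finite rank over $\ZZ_p$. Then $H^1(\widetilde{G},M\otimes\End(\St_r))=0$ for all large $r$.
\end{lemma}
\begin{proof}
Put $\la=(p^r-1)\rho$. For large $r$, the weight $\la+\mu$ is dominant for every weight $\mu$ of $M$. The tensor identity and Kempf's vanishing theorem~\cite[II.B]{Jantzen} then give a filtration of $M\otimes\nabla(\la)$ with quotients $\nabla(\la+\mu)$. The group in question is ${\rm Ext}^1(\Delta(\la),M\otimes\nabla(\la))$, and it vanishes by (G1).
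\end{proof}

\begin{lemma}\label{lemma_long}
There is an integer $c$ with the following property. For every $b$ there are a sequence $\theta$ with at least $b$ symbols $*$ and a multilinear invariant $\phi$ of $V$ such that $L_\theta(f_\phi)\notin p^{c+1}\ZZ_p$.
\end{lemma}
\begin{proof}
Let $H$ be as in Lemma~\ref{lemma_semistable}. Denote its multidegree by $(e_i)_{i\in I}$ and its degree by $e$. Let $\theta^0$ be a sequence of length $e$ in which each $i\in I$ occurs $e_i$ times. Identifying the arguments of a multilinear form according to $\theta^0$, and reducing modulo $p$, we get an equivariant surjection
$$(D^*)^{\otimes e}\to\FF_p\otimes\bigotimes_{i\in I}{\rm Sym}^{e_i}(D^*).$$
Its kernel $M$ is free of finite rank over $\ZZ_p$. Tensor this surjection with $\End(\St_r)$, where $r$ is given by Lemma~\ref{lemma_St} for $M$. Then the invariant $H\otimes{\rm id}$ lifts. Thus there is a $\widetilde{G}$-equivariant multilinear map $\Psi:D^e\to\End(\St_r)$ such that
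$$B=\Psi(u_{\theta^0_1},\ldots,u_{\theta^0_e})\equiv H(\ov{u})\,{\rm id}\pmod p.$$
Let $p^c$ be the rank of $\St_r$. If $l$ is a multiple of $(p-1)p^c$, then $B^l\equiv{\rm id}\pmod{p^{c+1}}$. Consider the multilinear form
$$\tr\big(\Psi(x_1,\ldots,x_e)\,\Psi(x_{e+1},\ldots,x_{2e})\cdots\Psi(x_{(l-1)e+1},\ldots,x_{le})\big)$$
on $D^{le}$. It is invariant under $\widetilde{G}$. It is therefore invariant under $G$, because the central elements act by conjugation trivially on the arguments that come from $G$, and on $D$ we can argue as follows if $G$ is not semisimple. Let $S$ be the maximal central torus of $G$. The elements $u_i$ commute with $S$, so we may compose every argument with the $G$-equivariant projection $D\to D^S$ without changing $B$. After this change the form is invariant under both $\widetilde{G}$ and $S$, hence under $G$.

So the restriction of the form to $G^{le}$ equals $f_\phi$ for a multilinear invariant $\phi$. Let $\theta$ be the concatenation of $l$ copies of $\theta^0$. By~(\ref{eq_L}),
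$$L_\theta(f_\phi)=\tr(B^l)\equiv p^c\pmod{p^{c+1}}.$$
The sequence $\theta$ contains $le_*\geq l$ symbols $*$, and $l$ can be arbitrarily large.
\end{proof}

We are ready to prove Theorem~\ref{theo_torsion}.

\begin{proof}
Let $V$ be as above. Such a module exists, since $G$ has a faithful representation over $\ZZ$. Fix $N$ and apply Lemma~\ref{lemma_long} with $b>cN$. Let $m$ be the length of $\theta$. Denote by $Q$ and $Q^{(N)}$ the images of $R_m(\ZZ_p)$ and $R_m^{(N)}(\ZZ_p)$ in $\ZZ_p[C^m]$. They are $\ZZ_p$-algebras of finite rank, and $L_\theta$ factors through $Q$. By Lemma~\ref{lemma_divisible}, $L_\theta(Q^{(N)})\subset p^{c+1}\ZZ_p$. Hence
\begin{equation}\label{eq_notin}
\text{the image of }f_\phi\text{ in }Q\text{ does not belong to }Q^{(N)}.
\end{equation}
By Nakayama's lemma, the image of $\FF\otimes Q^{(N)}$ in $\FF\otimes Q$ is a proper subalgebra $Q'$.

\smallskip
1. By (G2), the algebra $R_m(\FF)$ maps onto $\FF\otimes Q$, and $R_m^{(N)}(\FF)$ maps onto $Q'$. So $R_m^{(N)}(\FF)\neq R_m(\FF)$.

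\smallskip
2. If a subalgebra of a finite dimensional commutative $\FF$-algebra separates the points and maps onto every cotangent space, then it is the whole algebra. Therefore there are two different homomorphisms $\vartheta,\vartheta':\FF\otimes Q\to\FF[\varepsilon]/(\varepsilon^2)$ that coincide on $Q'$.

Put $\Gamma=(\ZZ/2pn\ZZ)^m$. The group scheme $C$ is commutative and is killed by $2pn$. So, for $f\in R_r(\ZZ)$, the image of $f(w_1,\ldots,w_r)$ in $Q$ depends only on the classes of the words $w_j$ in $\Gamma$. Applying $\vartheta$ and $\vartheta'$ to these images, we obtain two pseudocharacters of $\Gamma$. They differ on the tuple of standard generators, since $\vartheta\neq\vartheta'$.

Elements of a subgroup with $N$ generators are words in $N$ fixed words. An invariant evaluated at such elements is a function of $N$ words. Hence the two pseudocharacters coincide on this subgroup.

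\smallskip
3. Let $\ov{V}$ be a faithful tilting module, and choose its lift $V$ as in (G3). Assume that all multilinear invariants of $\ov{V}$ of degree greater than $2N$ are decomposable. The modules $\ov{V}^{\otimes i}\otimes(\ov{V}^*)^{\otimes j}$ are tilting, so their invariants lift to $\ZZ_p$. By Nakayama's lemma, all multilinear invariants of $V$ of degree greater than $2N$ are decomposable. Lemma~\ref{lemma_elim} then gives $f_\phi\in R_m^{(N)}(\ZZ_p)$ for every $\phi$. This contradicts~(\ref{eq_notin}).

\smallskip
4. Assume that all exterior powers of a faithful module $V$ over $\FF$ have a good filtration. Then $V$ and $V^*\simeq\Lambda^{\dim V-1}V\otimes\det^{-1}$ have good filtrations, so $V$ is tilting. Now Lemma~\ref{lemma_degree} contradicts part~3.
\end{proof}

It remains to prove Corollary~\ref{cor_Z}.

\begin{proof}
The implication (d)$\Rightarrow$(a) is trivial, and (a)$\Rightarrow$(b) follows from (G2). If (b) holds, then $G$ has no torsion primes by Theorem~\ref{theo_torsion}. By the list in Section~\ref{section2}, this is condition (c).

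Assume (c). For $SL(n)$ and $Sp(2n)$, the integral invariants are generated by the functions $\si_t(w)$ (see~\cite{Donkin_1992}, \cite{Zubkov_1999}, \cite{MQ}). Invariants of a direct product form the tensor product of the invariants of the factors. So (d) holds for $G'$.

Let $S$ be the maximal central torus of $G$, and put $\mu=G'\cap S$. Then $G=(G'\times S)/\mu$. Hence $R_m(\ZZ)$ is spanned by the functions $h\otimes(\chi_1,\ldots,\chi_m)$, where the $\chi_j$ are characters of $S$, and $h$ is an invariant of $G'$ whose weight with respect to $\mu^m$ is the restriction of $(\chi_1,\ldots,\chi_m)$. We may take $h$ to be a product of functions $h_l(w_l)$, where each $h_l$ is a class function on $G'$ that is homogeneous with respect to $\mu$.

Every character of $\mu$ extends to $S$, so each $h_l$ extends to a class function $h_l\otimes\chi'_l$ on $G$. The function $h\otimes(\chi_1,\ldots,\chi_m)$ differs from $\prod_l(h_l\otimes\chi'_l)(w_l)$ by a character of $S^m$ that is trivial on $\mu^m$. Such a character is a product of characters of $G$ evaluated at $g_1,\ldots,g_m$. Thus (d) holds for $G$.
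\end{proof}

%=====================================================================
\end{document}
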